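\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\vr}{\varrho}
\newcommand{\br}{\overline{\varrho}}
\newcommand{\tvr}{\tilde\varrho}
\newcommand{\vc}[1]{\mathbf{#1}}
\newcommand{\vu}{\vc{u}}
\newcommand{\vm}{\vc{m}}
\newcommand{\vv}{\vc{v}}
\newcommand{\vw}{\vc{w}}
\newcommand{\tvm}{\tilde{\vc{m}}}
\newcommand{\bfphi}{\boldsymbol{\varphi}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Grad}{\nabla}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\RR}{\mathfrak{R}}
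\newcommand{\EE}{\mathcal{E}}
\newcommand{\Dis}{\mathcal{D}}
\newcommand{\Dt}{\mathrm{D}_t}
\newcommand{\D}{\,\mathrm{d}}
\newcommand{\dx}{\D x}
\newcommand{\dt}{\D t}
\newcommand{\ep}{\varepsilon}
\newcommand{\aleq}{\lesssim}
\newcommand{\ageq}{\gtrsim}

\title{Sharp conditions for stabilization of dissipative solutions
to models of non--Newtonian compressible fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the exact range of pressure and viscosity exponents for which, in
every bounded Lipschitz domain, all dissipative solutions with asymptotically
vanishing Reynolds stress tend to equilibrium. In this range every maximal
dissipative solution converges. For non--degenerate viscosities, every maximal
solution converges exponentially.
\end{abstract}

\section{Problem formulation}
\label{P}

Let $\Omega\subset\R^d$, $d=2,3$, be a bounded Lipschitz domain filled with a
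barotropic fluid of density $\vr$, velocity $\vu$ and momentum $\vm=\vr\vu$.
The motion is governed by
\begin{equation}\label{P1}
\begin{split}
\partial_t\vr+\Div(\vr\vu)&=0,\\
\partial_t(\vr\vu)+\Div(\vr\vu\otimes\vu)+\Grad p(\vr)&=\Div\bS,\qquad
\bS\in\partial F(\DD\vu),\qquad \vu|_{\partial\Omega}=0.
\end{split}
\end{equation}
Here $\DD\vu$ is the symmetric gradient and $F$ is a convex potential. The mean
density $\br>0$ is constant in time. The distance to the equilibrium $[\br,0]$
is measured by the energy
\[
E(t)=\int_\Omega\Big[\frac12\frac{|\vm|^2}{\vr}+H(\vr)\Big](t,\cdot)\dx,
\qquad H(\vr)=P(\vr)-P'(\br)(\vr-\br)-P(\br),
\]
where $P'(\vr)\vr-P(\vr)=p(\vr)$. We ask when, and how fast, $E(t)\to0$.

For general $F$, global weak solutions are not known to exist. We therefore
work with the \emph{dissipative solutions} of Abbatiello, Feireisl and
Novotn\'y \cite{AFN}. Their momentum equation contains $\bS-\RR$ in place of
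$\bS$, where the Reynolds stress $\RR$ is a positive semi--definite measure
controlled by the energy defect. Feireisl, Kwon and Novotn\'y \cite{FKN}
singled out the \emph{maximal} dissipative solutions, proved that they exist,
and showed that their Reynolds stress vanishes as $t\to\infty$.

Suppose that $p(\vr)\ageq\vr^\gamma$ and $F(\DD)\ageq|\DD^0|^q$ for large
$\vr$ and $|\DD^0|$, where $\DD^0$ is the traceless part of $\DD$. The relevant
condition is
\begin{equation}\label{P2}
\frac{\gamma+1}{2\gamma}+\frac{d-q}{dq}\le1 .
\end{equation}
The following is known when the inequality in \eqref{P2} is \emph{strict}.
\begin{itemize}
\item Let $F$ have polynomial growth and $\partial F(0)=\{0\}$. By
\cite[Theorem 4.2]{FKN}, a solution with $\RR(t)\to0$ tends to equilibrium if
it is renormalized and if the traceless part of $\RR$ obeys a uniform
$L^\alpha$ bound, $\alpha>1$. If also $1/\gamma+1/q\le1$, this applies to
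solutions that are maximal among those with isotropic $\RR$, see
\cite[Theorem 5.1]{FKN}.
\item Let $p=a\vr^\gamma$, $\gamma>\min\{q-1,q/(q-1)\}$, and
\begin{equation}\label{P3}
F(\DD)=\mu_0\big[(\mu_1+|\DD^0|^2)^{q/2}-\mu_1^{q/2}\big],\qquad\mu_0,\mu_1>0.
\end{equation}
Abbatiello and Feireisl \cite{AF} recently constructed, for any data,
\emph{one} dissipative solution that decays exponentially. They proved the
same decay for weak solutions, extending the result of Peng, Shi and Wu
\cite{PSW} for the Navier--Stokes system. They note that this rate might not
be shared by all maximal solutions.
\end{itemize}
We prove three results.
\begin{itemize}
\item {\bf Convergence} (Theorem \ref{TC}). Assume \eqref{P2}, equality
included, and $\partial F(0)=\{0\}$. Then every dissipative solution with
$\RR(t)\to0$ tends to equilibrium; in particular, so does every maximal
solution. We need neither renormalization, nor integrability of $\RR$, nor an
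upper bound on $F$.
\item {\bf Exponential decay} (Theorem \ref{TL}). If, in addition, $F$ is
quadratic near the origin and $F$, $F^*$ are doubling, as in \eqref{P3}, then
\emph{every} maximal solution decays exponentially. The constants depend on the
data only through the mass and a bound on the energy.
\item {\bf Optimality} (Theorem \ref{TO}). For any $\gamma,q>1$ violating
\eqref{P2}, there is a dissipative solution in a cube with $\RR(t)\to0$ whose
density does not tend to $\br$ in $L^\gamma$. The condition
$\partial F(0)=\{0\}$ is necessary as well.
\end{itemize}
For the three--dimensional Navier--Stokes system, the exact range is thus
$\gamma\ge3/2$. Optimality refers to the class of solutions with $\RR(t)\to0$.
We do not decide whether maximal solutions converge when \eqref{P2} fails.

The main difficulty is that a measure $\RR$ can be paired only with Lipschitz
test functions, whereas the Bogovskii operator does not map $L^\infty$ into
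$W^{1,\infty}$. We construct a Lipschitz field that expands the region of high
density, vanishes on $\partial\Omega$, and has a time derivative controlled by
$\vu$. Hong, Peng and Zhu \cite{HPZ} used a Lipschitz field that detects high
densities in their existence theory on the torus. Theirs comes from optimal
transport; ours comes from an iteration in the spirit of Rubio de Francia
\cite{RdF}.

Section \ref{W} collects the definitions. Convergence is proved in Section
\ref{C}, exponential decay in Section \ref{L}, and optimality in Section
\ref{O}. Section \ref{R} discusses what is left open.

\section{Dissipative solutions}
\label{W}

The standing hypotheses are those of \cite{AFN,FKN}. For the pressure we
assume
\begin{equation}\label{S1}
p\in C[0,\infty)\cap C^2(0,\infty),\quad p(0)=0,\quad p'>0,\quad
P-\underline a p\ \mbox{ and }\ \overline a p-P\ \mbox{ are convex},
\end{equation}
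with $\underline a,\overline a>0$. Put $\gamma=1+1/\overline a$,
$\Gamma=1+1/\underline a$ and $\pi=p(\vr)-p(\br)$. Since
$\underline a p''\le P''=p'/\vr\le\overline a p''$, the pressure is convex and
\begin{equation}\label{S2}
H\simeq(\vr-\br)^2\simeq\pi^2\ \mbox{ if }\vr\le2\br,\qquad
\vr^\gamma\aleq H\simeq\pi\simeq p\aleq\vr^\Gamma\ \mbox{ if }\vr\ge2\br .
\end{equation}

The potential $F:\R^{d\times d}_{\rm sym}\to[0,\infty)$ is convex, $F(0)=0$,
and for each $R>0$
\begin{equation}\label{S3}
F(\DD+\mathbb Q)-F(\DD)-\bS:\mathbb Q\ge A_R(|\mathbb Q^0|)\quad
\mbox{whenever }|\DD|\le R,\ \bS\in\partial F(\DD).
\end{equation}
Here $A_R$ is convex and increasing, $A_R(0)=0$, and
$a_1A_R(z)\le A_R(2z)\le a_2A_R(z)$ with $a_1>2$. Consequently there is $q>1$
such that
\begin{equation}\label{S4}
F(\DD)\ageq|\DD^0|^q\quad\mbox{for }|\DD^0|\ge1 .
\end{equation}
We fix any such $q$. We write $F^*$ for the conjugate of $F$, $\|\cdot\|_s$ for
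the spatial $L^s$ norm, $s'=s/(s-1)$, and $s^*=ds/(d-s)$. We use Korn's
inequality $\|\Grad\vv\|_s\aleq\|\DD^0\vv\|_s$ on $W^{1,s}_0(\Omega;\R^d)$,
$1<s<\infty$.

\begin{Definition}[Dissipative solution]\label{D1}
A pair $[\vr,\vu]$ with
\[
0\le\vr\in C_{\rm weak}([0,\infty);L^\gamma),\quad
\vm=\vr\vu\in C_{\rm weak}([0,\infty);L^{\frac{2\gamma}{\gamma+1}}),\quad
\vu\in L^q_{\rm loc}([0,\infty);W^{1,q}_0)
\]
is a \emph{dissipative solution} if there are a symmetric
$\bS\in L^1_{\rm loc}([0,\infty);L^1)$, a Reynolds stress
$\RR\in L^\infty(0,\infty;\mathcal M^+(\overline\Omega;\R^{d\times d}_{\rm sym}))$
and a right--continuous function $\EE$, the \emph{turbulent energy}, such that:
\begin{itemize}
\item $\vr$, $\vu$, extended by zero, solve the equation of continuity in
$(0,\infty)\times\R^d$, and
\begin{equation}\label{S5}
\partial_t\vm+\Div(\vr\vu\otimes\vu)+\Grad p(\vr)=\Div(\bS-\RR)
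\quad\mbox{in }(0,\infty)\times\Omega,
\end{equation}
both in the sense of distributions;
\item with $\|\RR\|=\int_{\overline\Omega}\mathrm d\tr\RR$ and
$c_*=\min\{1/2,\underline a/d\}$,
\begin{equation}\label{S6}
\EE=E+c_*\|\RR\|\ \mbox{ a.e. in }(0,\infty),\qquad\EE(0)=E(0)<\infty;
\end{equation}
\item the function $\EE(t)+\int_0^t\Dis$ is non--increasing, where
$\Dis=\int_\Omega[F(\DD\vu)+F^*(\bS)]\dx$.
\end{itemize}
\end{Definition}

In \cite{FKN}, $\vu$ is required to lie in $L^q(0,\infty;W^{1,q}_0)$. The
comparison solution of Section \ref{L3} and the counterexample of Section
\ref{O} have this property, so our theorems hold under either convention.

By weak lower semi--continuity, $E(t)\le\EE(t)$ for all $t$. Dissipative
solutions exist for all data of finite energy \cite[Theorem 3.8]{AFN}. We use
two operations from \cite{FKN}. First, when constructing a solution it is
enough to check $\EE\ge E+c_*\|\RR\|$, since adding $\chi(t)\II$, $\chi\ge0$,
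to $\RR$ restores equality. Second, a solution can be \emph{restarted} at any
time $T$, that is, continued by a solution with data $[\vr,\vm](T)$. The new
turbulent energy at $T$ is $E(T)$.

\begin{Definition}[Maximal solution]\label{D2}
A dissipative solution is \emph{maximal} if every dissipative solution with
the same initial data and with turbulent energy $\widetilde\EE\le\EE$ has
$\widetilde\EE=\EE$.
\end{Definition}

Maximal solutions exist \cite[Proposition 2.4]{FKN}. Restarting shows that they
satisfy $E(T)\ge\lim_{t\to\infty}\EE(t)$ for every $T$. Hence, as in
\cite[Theorem 3.1]{FKN},
\begin{equation}\label{S7}
\operatorname*{ess\,lim}_{t\to\infty}\|\RR(t)\|=0 .
\end{equation}

\section{Convergence to equilibria}
\label{C}

\begin{Theorem}[Convergence to equilibria]\label{TC}
Let $\Omega\subset\R^d$, $d=2,3$, be a bounded Lipschitz domain. Let $p$, $F$
satisfy \eqref{S1}, \eqref{S3}, \eqref{S4}, let $\partial F(0)=\{0\}$, and
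assume \eqref{P2}. Then a dissipative solution satisfies $\EE(t)\to0$ if and
only if
\begin{equation}\label{C1}
\liminf_{\tau\to\infty}\int_\tau^{\tau+5}\|\RR\|\dt=0 .
\end{equation}
In that case
\[
\vr(t)\to\br\ \mbox{ in }L^\gamma(\Omega),\qquad
\vm(t)\to0\ \mbox{ in }L^{\frac{2\gamma}{\gamma+1}}(\Omega;\R^d)
\qquad\mbox{as }t\to\infty .
\]
In particular, these conclusions hold for every maximal solution.
\end{Theorem}

Define
\[
\frac1{q_1}=\frac1d+\frac{\gamma-1}{2\gamma},\qquad q_0=\min\{q_1,2\}.
\]
Then $1<q_0\le q_1<d$, $q_0^*\ge2$, $q_1^*=2\gamma'$, and \eqref{P2} means
$q\ge q_1$. In Sections \ref{C} and \ref{L}, constants may depend on $\Omega$,
$p$, $F$, $\br$ and a bound $E_0\ge\EE(0)$, but not otherwise on the solution.
In the present section, an estimate containing the exponent $s$ is asserted for
both $s=q_0$ and $s=q_1$, and for a.a.\ $t$. We write $M$ for the
Hardy--Littlewood maximal operator and $\theta_r=r^{-d}\theta(\cdot/r)$.

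\subsection{Renormalization}

Define the material derivative as the distribution
\[
\Dt f=\partial_tf+\Div(f\vu)-f\Div\vu\quad\mbox{in }(0,\infty)\times\R^d .
\]
The theory of DiPerna and Lions \cite{DL} gives renormalization if
$1/\gamma+1/q\le1$. That non--negativity allows one to go beyond this range was
discovered, for the uniqueness problem, by Bru\`e, Colombo and De Lellis
\cite{BCD}. In our setting there is a short direct argument.

\begin{Lemma}\label{LR}
If \eqref{P2} holds, every dissipative solution satisfies
$\Dt b(\vr)=-\vr b'(\vr)\Div\vu$ for all $b\in C^1[0,\infty)$ with $b'$
compactly supported.
\end{Lemma}

\begin{proof}
Let $\vartheta(z)=c\exp(-\sqrt{1+|z|^2})$, $\int\vartheta=1$, so that
$|\Grad\vartheta|\le\vartheta$. The function $\vr_\ep=\vartheta_\ep*\vr$
satisfies $\Dt b(\vr_\ep)=b'(\vr_\ep)\,r_\ep[\vu]$, where
\[
r_\ep[\vv](x)=\int\vr(y)\,(\vv(x)-\vv(y))\cdot\Grad\vartheta_\ep(x-y)\D y .
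\]
Write $\vr=\vr^{1/2}\vr^{1/2}$ and apply H\"older's inequality with exponents
$2$, $2\gamma$, $q_1^*$:
\[
|r_\ep[\vv]|\le\vr_\ep^{1/2}(\vartheta_\ep*\vr^\gamma)^{\frac1{2\gamma}}N_\ep,
\qquad N_\ep(x)=\frac1\ep\Big(\int|\vv(x)-\vv(y)|^{q_1^*}
\vartheta_\ep(x-y)\D y\Big)^{1/q_1^*}.
\]
We claim that $\|N_\ep\|_{q_1}\aleq\|\Grad\vv\|_{q_1}$. By scaling we may take
$\ep=1$. Sobolev's inequality for
$y\mapsto(\vv(y)-\vv(x))\vartheta(x-y)^{1/q_1^*}$ gives
\[
N_1(x)^{q_1}\aleq\int\big(|\Grad\vv(y)|^{q_1}+|\vv(y)-\vv(x)|^{q_1}\big)
\vartheta(x-y)^{q_1/q_1^*}\D y .
\]
Integrating in $x$ and using
$\|\vv(\cdot+z)-\vv\|_{q_1}\le|z|\,\|\Grad\vv\|_{q_1}$ proves the claim.

The factor $b'(\vr_\ep)\vr_\ep^{1/2}$ is bounded, and
$\frac1{2\gamma}+\frac1{q_1}=\frac12+\frac1d\le1$. Hence, on every ball $B$,
\[
\|b'(\vr_\ep)r_\ep[\vv]\|_{L^1(B)}\le
C(b,B)\|\vr\|_\gamma^{1/2}\|\Grad\vv\|_{q_1}.
\]
For $\vv\in C_c^\infty$, Taylor's formula yields $r_\ep[\vv]\to-\vr\Div\vv$ in
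$L^1$. By density, $b'(\vr_\ep)r_\ep[\vu]\to-\vr b'(\vr)\Div\vu$ in $L^1(B)$
for a.a.\ $t$. Dominated convergence in $t$ finishes the proof.
\end{proof}

\subsection{A Lipschitz test function}

We shall need fields $\vv$ with the time regularity
\begin{equation}\label{C2}
\|\partial_t\vv\|_{s^*}\aleq\|\Grad\vu\|_s .
\end{equation}

\begin{Lemma}\label{LT}
Let $I$ be a bounded time interval and let $\beta:I\times\R^d\to[0,1]$ vanish
outside $\Omega$. Suppose that $|\{\beta(t,\cdot)\ne0\}|\le\mu$ and
$\|\Dt\beta\|_s\aleq\|\Grad\vu\|_s$. Then there is a field $\vv$ on
$I\times\R^d$, vanishing outside $\Omega$, that satisfies \eqref{C2} and
\[
\|\Grad\vv\|_\infty\aleq1,\qquad\|\Grad\vv\|_2^2\aleq\mu,\qquad
\Div\vv\ge\tfrac12\beta-C\mu .
\]
\end{Lemma}

\begin{proof}
{\bf Step 1: An approximate inverse of the divergence.}
As $\Omega$ is Lipschitz, there are finitely many
$\zeta^i,\theta^i\in C_c^\infty(\R^d)$ such that $\sum\zeta^i=1$ on $\Omega$,
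$\int\theta^i=1$, and
$(\Omega\cap\operatorname{supp}\zeta^i)+r\operatorname{supp}\theta^i\subset\Omega$
for $0<r\le1$. For bounded $f$ vanishing outside $\Omega$, set
\[
\mathcal Tf=\sum_i\vc k^i*(\zeta^if),\qquad
\vc k^i(z)=\int_0^1z\,\theta^i_r(z)\,\frac{\mathrm dr}r .
\]
Then $\mathcal Tf$ vanishes outside $\Omega$. Since
$\Div(z\theta_r^i)=-r\partial_r\theta_r^i$, we have
\begin{equation}\label{C3}
|\Div\mathcal Tf-f|=\Big|\sum_i\theta^i*(\zeta^if)\Big|\aleq\|f\|_1 .
\end{equation}
Moreover $|\vc k^i|\aleq|z|^{1-d}$, and $\Grad\vc k^i$ is a
Calder\'on--Zygmund kernel. Thus $\mathcal T$ maps $L^s$ to $L^{s^*}$, the
operators $\Grad\mathcal T$ and $\mathcal T\Div$ are bounded on $L^N$ for
$1<N<\infty$, and $\Grad\mathcal T$ maps $L^\infty$ to $BMO(\R^d)$.

\medskip\noindent{\bf Step 2: Material derivatives.}
Let $f$ take values in $\R^n$, with $f\in L^\infty(I;L^N_{\rm loc})$ for all
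finite $N$ and $\Dt f\in L^1_{\rm loc}$. If $\Phi$ is $1$--Lipschitz for some
norm $|\cdot|$ on $\R^n$, then
\begin{equation}\label{C4}
|\Dt\Phi(f)|\le|\Dt f| .
\end{equation}
For smooth $\Phi$ this follows from the commutator lemma of \cite{DL}; the
general case follows by mollifying $\Phi$. Next, for $0\le f\le1$ and
$K\in C_c^\infty$,
\begin{equation}\label{C5}
\Dt(K*f)(x)=K*(\Dt f+f\Div\vu)(x)+
\int f(y)(\vu(x)-\vu(y))\cdot\Grad K(x-y)\D y .
\end{equation}

Put $\mathcal Mf=\sup_{r\in\mathbb Q,\,r>0}\omega_r*f$. Here
$0\le\omega\in C_c^\infty$ is chosen so large on the unit ball that, for any
ball $B$ and any $f\ge0$,
\begin{equation}\label{C6}
f=1\mbox{ on half of }B\quad\Longrightarrow\quad\mathcal Mf\ge2\mbox{ on }B .
\end{equation}
For $K=\omega_r$, the last term of \eqref{C5} is $O(M(\Grad\vu)(x))$. Apply
\eqref{C4} to finite maxima, using the maximum norm, and pass to the limit.
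This gives $|\Dt\mathcal Mf|\aleq M(\Dt f)+M(\Grad\vu)$, which is the first
half of
\begin{equation}\label{C7}
\|\Dt\mathcal Mf\|_s\aleq\|\Dt f\|_s+\|\Grad\vu\|_s,\qquad
\|\Dt\Grad\mathcal Tf\|_s\aleq\|\Dt f\|_s+\|\Grad\vu\|_s\qquad(0\le f\le1).
\end{equation}

For the second half we use the bound for the first Christ--Journ\'e commutator
due to Seeger, Smart and Street \cite[Theorem 1.1]{SSS}: if
$|\kappa(z)|+|z||\Grad\kappa(z)|\le|z|^{-d}$ and $|\widehat\kappa|\le1$, then
for $1<s<\infty$
\begin{equation}\label{C8}
\Big\|\int\kappa(x-y)\Big(\int_0^1a(y+\xi(x-y))\D\xi\Big)f(y)\D y
\Big\|_{L^s_x}\le C(d,s)\|a\|_s\|f\|_\infty .
\end{equation}
Use \eqref{C5} with $\zeta^if$ in place of $f$ and
$K=\int_\ep^1(\Grad(z\theta^i))_r\,\mathrm dr/r$. The last term is a sum of
expressions as in \eqref{C8}, with $a=\partial_lu_j$ and
$\kappa=z_l\partial_jK$. These kernels have the form
$\int_\ep^1\phi_r\,\mathrm dr/r$ with $\phi\in C_c^\infty$, $\int\phi=0$. Hence
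they satisfy the hypotheses of \eqref{C8} up to a factor independent of $\ep$.
Since $\Dt(\zeta^if)=\zeta^i\Dt f+f\vu\cdot\Grad\zeta^i$, letting $\ep\to0$
completes the proof of \eqref{C7}.

\medskip\noindent{\bf Step 3: A majorant of $\beta$.}
For a large constant $A$, consider the map
\[
\mathcal N\sigma=\max\Big\{\beta,\ \min\Big\{1_\Omega,\
\mathcal M\big[\min\{1,|\Grad\mathcal T\sigma|/A\}\big]-1\Big\}\Big\}
\]
on functions $0\le\sigma\le1_\Omega$. Its Lipschitz constant in
$L^\infty(I;L^2)$ is $O(1/A)$, and $\mathcal N0=\beta$. As $\Dt1_\Omega=0$, the
estimates \eqref{C4} and \eqref{C7} give
\[
\|\Dt\mathcal N\sigma\|_s\le CA^{-1}\|\Dt\sigma\|_s+C\|\Grad\vu\|_s .
\]
Fix $A$ large. The iterates $\mathcal N^n0$ then converge to a fixed point
$\sigma\ge\beta$ with $\|\sigma\|_2\le2\mu^{1/2}$ and
$\|\Dt\sigma\|_s\aleq\|\Grad\vu\|_s$. Where $\sigma\ne0$, either $\beta\ne0$ or
$\mathcal M[\dots]>1$. Chebyshev's inequality therefore yields
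$|\{\sigma(t,\cdot)\ne0\}|\aleq\mu$.

Put $\vw=\mathcal T\sigma$ and $Z=\Grad\vw$. Then
\[
\|Z\|_{BMO}\aleq1,\qquad\|Z\|_2^2\aleq\mu,\qquad|\Div\vw-\sigma|\aleq\mu .
\]
Also, $\vw$ satisfies \eqref{C2}, because
$\partial_t\vw=\mathcal T[\Dt\sigma+\sigma\Div\vu-\Div(\sigma\vu)]$.

\medskip\noindent{\bf Step 4: Truncation.}
Fix $t$. Let $\theta$ be a radial mollifier supported in the unit ball, and put
$W(x,r)=\theta_r*\vw(x)$, $W(x,0)=\vw(x)$, $Z^r=\theta_r*Z$. Since
$\int z\theta=0$,
\[
|\partial_rW(x,r)|=\Big|\int Z(x-rz)z\,\theta(z)\D z\Big|
\le C\|Z\|_{BMO}\le C_0 .
\]
Fix $\delta\in(0,1)$ with $C_0\delta\le1/2$. We claim that, for a sufficiently
large constant $\lambda$,
\begin{equation}\label{C9}
|Z^r(y)|>\lambda\quad\Longrightarrow\quad
B:=B(y,3r/\delta)\subset\Omega\ \mbox{ and }\ \sigma=1\mbox{ a.e. in }B .
\end{equation}
Indeed, the mean of $Z$ over $2B$ differs from $Z^r(y)$ by at most $C_\delta$.
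Thus the proportion of $2B$ on which $|Z|<A$ is
$O(1/(\lambda-A-C_\delta))$. If $B$ met $\R^d\setminus\Omega$, a fixed
proportion of $2B$ would lie outside $\Omega$, where $Z=0$. So
$B\subset\Omega$ for large $\lambda$, and $|Z|\ge A$ on half of $B$. Now
\eqref{C6} and $\sigma=\mathcal N\sigma$ give \eqref{C9}.

Let $\chi(z)=\min\{1,(z-\lambda)_+\}$ and define
\[
\ell(x)=\sup_{y\in\R^d,\,r>0}\big[r\chi(|Z^r(y)|)-\delta|x-y|\big]_+,\qquad
\vv(x)=W(x,\ell(x)).
\]
The function $\ell$ is finite by \eqref{C9}, and it is $\delta$--Lipschitz. For
$r>\ell(x)$ we have $|Z^r(x)|\le\lambda+1$. Hence the fields
$W(\cdot,\ell+\ep)$ are $(\lambda+2)$--Lipschitz, and so is their limit $\vv$.

If $\ell(x)>0$, there is a pair $(y,r)$ with $|Z^r(y)|>\lambda$, $\ell(x)<2r$
and $|x-y|<r/\delta$. By \eqref{C9}, $B(x,\ell(x))\subset\Omega$ and $\sigma=1$
in this ball. Consequently
\[
\Div\vv=\tr Z^{\ell}+\partial_rW\cdot\Grad\ell\ge1-C\mu-\tfrac12
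\quad\mbox{a.e. in }\{\ell>0\}.
\]
On $\{\ell=0\}$ we have $\vv=\vw$, so $\Grad\vv=Z$ and $\Div\vv\ge\beta-C\mu$
a.e.\ there. In particular, $\vv=0$ outside $\Omega$. Since
$|\{\ell>0\}|\le|\{\sigma=1\}|\aleq\mu$, we also get
$\|\Grad\vv\|_2^2\aleq\mu$.

Finally, let $\vc g=\vw(t)-\vw(t')$. Then
\[
|\ell(t,x)-\ell(t',x)|\le\sup_{|x-y|\le r/\delta}r\,|\Grad\theta_r*\vc g(y)|
\aleq M\vc g(x).
\]
As $|\partial_rW|\le C_0$, it follows that $|\vv(t)-\vv(t')|\aleq M\vc g$. By
the maximal theorem, $\vv$ inherits \eqref{C2} from $\vw$.
\end{proof}

\subsection{Bounds on kinetic energy and pressure}

Fix $\tau\ge0$ and put
\[
I=(\tau,\tau+5),\quad e=\EE(\tau),\quad h(z)=\min\{z,z^2\},\quad
V=\|\Grad\vu\|_{q_0}+e^{\frac1{2\gamma}}\|\Grad\vu\|_{q_1}.
\]

\begin{Proposition}\label{PC}
Assume \eqref{P2}. For every $\eta>0$ there is $C_\eta$ such that all
dissipative solutions satisfy
\[
\int_{\tau+2}^{\tau+3}E\dt\le\eta e+
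C_\eta\int_I\Big(\|\RR\|+\int_\Omega h(|\bS|)\dx+h(V)\Big)\dt .
\]
\end{Proposition}

\begin{proof}
Put
$Y=\int_I\big(\|\RR\|+\int_\Omega h(|\bS|)\dx+h(V)+\sqrt e\,V\big)\dt$.
As $e\le E_0$, we have $\sqrt eV\le\eta'e+C_{\eta'}h(V)$ for any $\eta'>0$. It
is therefore enough to bound the left--hand side by $\eta e+C_\eta Y$.

\medskip\noindent{\bf Step 1: Kinetic energy.}
Splitting $\Omega$ at $\vr=2\br$ and using \eqref{S2}, we get
$\|\sqrt\vr\,\vc f\|_2\aleq\|\vc f\|_{q_0^*}+e^{1/(2\gamma)}\|\vc f\|_{q_1^*}$
for $t\in I$. In particular,
$\|\sqrt\vr\,\vu\|_2\aleq\min\{V,\sqrt e\}$. Suppose that $\vv$ satisfies
\eqref{C2}, $\|\vv\|_\infty\aleq1$ and $\|\vv\|_2^2\aleq e$. Then
$\|\sqrt\vr\,\partial_t\vv\|_2\aleq V$ and $\|\sqrt\vr\,\vv\|_2\aleq\sqrt e$,
whence
\begin{equation}\label{C10}
\int_I\int_\Omega\big(\vr|\vu|^2+|\vm||\vv|+|\vm||\partial_t\vv|\big)\dx\dt
\aleq Y .
\end{equation}

Let $\bfphi$ be uniformly Lipschitz in $x$, vanish on $\partial\Omega$ and near
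the ends of $I$, and let $\partial_t\bfphi\in L^1(I;L^{2\gamma'})$. Then
\begin{equation}\label{C11}
\iint\pi\Div\bfphi\aleq\|\Grad\bfphi\|_{L^\infty_{t,x}}Y+
\|\Grad\bfphi\|_{L^2_{t,x}}Y^{1/2}+\iint|\vm||\partial_t\bfphi| .
\end{equation}
For $\bfphi\in C_c^\infty(I\times\Omega)$ this follows from \eqref{S5} by
splitting $\bS$ at $|\bS|=1$. In general, cut $\bfphi$ off near
$\partial\Omega$ and mollify. The gradients remain bounded by
$C\|\Grad\bfphi\|_{L^\infty_{t,x}}$ and converge a.e., and the time derivatives
converge in $L^1(I;L^{2\gamma'})$. So \eqref{C11} passes to the limit.

\medskip\noindent{\bf Step 2: High densities.}
Let $\Lambda\ge\max\{1,4\br\}$ and $\beta=b(\vr/\Lambda)$, where $b$ is smooth,
$0\le b\le1$, $b=0$ on $[0,1/2]$, and $b=1$ on $[1,\infty)$. By Lemma \ref{LR},
$|\Dt\beta|\aleq|\Div\vu|$ uniformly in $\Lambda$. By \eqref{S2}, Lemma
\ref{LT} applies with $\mu=Ce/\Lambda$. Use the lower bound on $\Div\vv$ where
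$\vr>2\br$, and the Cauchy--Schwarz inequality elsewhere:
\[
\int_\Omega\pi\Div\vv\dx\ge\frac12\int_{\{\vr\ge\Lambda\}}\pi\dx
-C\mu e-C\sqrt{\mu e}.
\]
Take $\bfphi=\psi(t)\vv$ in \eqref{C11}, where $0\le\psi\in C_c^\infty(I)$ and
$\psi=1$ on $I'=(\tau+1,\tau+4)$. Together with \eqref{C10}, this gives
\begin{equation}\label{C12}
\int_{I'}\int_{\{\vr\ge\Lambda\}}p(\vr)\dx\dt\aleq\Lambda^{-1/2}e+Y .
\end{equation}

\medskip\noindent{\bf Step 3: The whole potential energy.}
Now let $b$ be smooth, concave, equal to $\vr-\br$ on $[0,2\br]$, and constant
on $[3\br,\infty)$. Put $\vw=\mathcal B[b(\vr)-\langle b(\vr)\rangle]$, where
$\langle\cdot\rangle$ is the mean over $\Omega$ and $\mathcal B$ is the
Bogovskii operator. Recall that $\Div\mathcal Bf=f$ and that, for $1<N<\infty$,
$\mathcal B$ maps functions in $L^N$ with zero mean to $W^{1,N}_0$. Moreover,
$\|\mathcal B\Div\vc g\|_N\aleq\|\vc g\|_N$, with $\Div\vc g$ understood as the
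functional $\phi\mapsto-\int_\Omega\vc g\cdot\Grad\phi$ on $W^{1,N'}(\Omega)$;
see \cite{GHH}. Hence $\|\Grad\vw\|_N^N\le C_Ne$ for every $N\ge2$, and $\vw$
satisfies \eqref{C2} by Lemma \ref{LR}. Jensen's inequality gives
$\langle b(\vr)\rangle\le0\le\langle\pi\rangle$, so
\begin{equation}\label{C13}
\int_\Omega\pi\Div\vw\dx\ge\int_\Omega\pi\,b(\vr)\dx\ageq\int_\Omega H(\vr)\dx .
\end{equation}

Let $\bfphi=\psi(t)\vw$, where $0\le\psi\in C_c^\infty(I')$ and $\psi=1$ on
$(\tau+2,\tau+3)$. We use Lipschitz truncation \cite{DMS} in space--time. For
each $\lambda>0$ it provides $\bfphi_\lambda\in W^{1,\infty}_0(I'\times\Omega)$
such that $|\Grad_{t,x}\bfphi_\lambda|\aleq\lambda$ and, up to a null set,
$O:=\{\bfphi_\lambda\ne\bfphi\}\subset\{M_{t,x}(\Grad_{t,x}\bfphi)>\lambda\}$.
Since $\|\partial_t\vw\|_2\aleq V$, the weak--type maximal inequality gives,
for large $\lambda$,
\[
|O|\aleq\lambda^{-N}e+\iint_{\{|\partial_t\vw|>1\}}|\partial_t\vw|
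\aleq\lambda^{-N}e+Y,\qquad N:=4\Gamma+2 .
\]
The derivatives of $\bfphi_\lambda$ and $\bfphi$ agree a.e.\ outside $O$. Also
$|\Div\bfphi|\aleq1$,
$\|\Grad\bfphi_\lambda\|^2_{L^2_{t,x}}\aleq e+\lambda^2|O|$, and
$|\vm|\le\vr+\vr|\vu|^2$. Apply \eqref{C11} to $\bfphi_\lambda$ and use
\eqref{C10}, \eqref{C13}, and then \eqref{C12}:
\begin{align*}
\int_{\tau+2}^{\tau+3}\int_\Omega H(\vr)\dx\dt
&\aleq\sqrt{eY}+\lambda Y+\lambda\iint_O(1+p(\vr))\\
&\aleq\sqrt{eY}+\lambda\Lambda^\Gamma Y+
\lambda\big(\Lambda^\Gamma\lambda^{-N}+\Lambda^{-1/2}\big)e .
\end{align*}
For $\Lambda=\lambda^4$, the right--hand side is at most
$C\lambda^{-1}e+C_\lambda Y$. Take $\lambda$ large and add the kinetic energy,
which is bounded in \eqref{C10}.
\end{proof}

\subsection{Convergence}

\begin{proof}[Proof of Theorem \ref{TC}]
Necessity of \eqref{C1} is clear from \eqref{S6}. For sufficiency, note that
$\partial F(0)=\{0\}$ means $F(\DD)=o(|\DD|)$ as $\DD\to0$. Since
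$F^*(\bS)\ge a|\bS|-\max_{|\DD|=a}F$ for every $a>0$, we obtain
$|\bS|\le\ep+C_\ep F^*(\bS)$ for every $\ep>0$. By \eqref{S3} and \eqref{S4},
also $|\DD^0|^q\le\ep+C_\ep F(\DD)$. As $\Dis\in L^1(0,\infty)$, Korn's
inequality shows that
\[
\int_I\Big(\int_\Omega h(|\bS|)\dx+h(V)\Big)\dt\to0\quad\mbox{as }\tau\to\infty .
\]
Let $\EE_\infty=\lim_{t\to\infty}\EE(t)$. Along the sequence given by
\eqref{C1}, Proposition \ref{PC} with $\eta=1/2$ and \eqref{S6} yield
$\EE_\infty\le\EE_\infty/2$. Thus $E(t)\le\EE(t)\to0$. Convergence of $\vr$
follows from \eqref{S2}, and that of $\vm$ from
$\|\vm\|^2_{2\gamma/(\gamma+1)}\le2\|\vr\|_\gamma E$. Maximal solutions satisfy
\eqref{C1} by \eqref{S7}.
\end{proof}

\section{Exponential decay of maximal solutions}
\label{L}

In this section we assume, in addition,
\begin{gather}
F(\DD)\ageq|\DD^0|^2\ \mbox{ if }|\DD^0|\le1,\qquad
F(\DD)\aleq|\DD|^2\ \mbox{ if }|\DD|\le1,\label{Q1}\\
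F(2\DD)\aleq F(\DD),\qquad F^*(2\bS)\aleq F^*(\bS).\label{Q2}
\end{gather}
The conjugate may take the value $\infty$. These conditions hold for
\eqref{P3} with any $q>1$, also after adding a bulk viscosity
$\mu_2|\tr\DD|^2$.

\begin{Theorem}[Exponential decay]\label{TL}
Let the hypotheses of Theorem \ref{TC} hold together with \eqref{Q1} and
\eqref{Q2}. For all $\br,E_0>0$ there are $C,c>0$ such that every maximal
solution with mean density $\br$ and $E(0)\le E_0$ satisfies
\begin{equation}\label{L1}
E(t)\le\EE(t)\le C\exp(-ct)E(0)\quad\mbox{for all }t\ge0 .
\end{equation}
The same holds for every dissipative solution with $\RR=0$.
\end{Theorem}

Existence of one decaying solution is not enough here. A maximal solution might
keep its energy for a long time and then lose it abruptly, so that the two
energies cannot be compared. We shall therefore construct a comparison
solution that reaches equilibrium in \emph{finite} time.

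\subsection{A decaying solution}

By \eqref{Q1}, $h(|\bS|)\aleq F^*(\bS)$. If $q_1\le2$, then
$V\aleq\Dis^{1/2}+\Dis^{1/q_1}$, so $h(V)\aleq\Dis$. If $q_1>2$, then
$V^2\aleq\Dis+e^{1/\gamma}\Dis^{2/q_1}$ with
$\frac1\gamma+\frac2{q_1}=1+\frac2d>1$. In both cases
$h(V)\le\eta e+C_\eta\Dis$ for any $\eta>0$. Proposition \ref{PC} now gives,
for every dissipative solution,
\begin{equation}\label{L2}
\EE(\tau+5)\le\tfrac12\EE(\tau)+C\big(\EE(\tau)-\EE(\tau+5)\big)
+C\int_\tau^{\tau+5}(\EE-E)\dt .
\end{equation}
If $\RR=0$, the last integral vanishes and \eqref{L1} follows by iteration.

In general, there is a constant $\alpha\in(0,1/2)$ such that
\begin{equation}\label{L4}
\mbox{for each }\tau\ge0\mbox{ there is }t_0\in[\tau,\tau+5]
\mbox{ with }E(t_0)\le(1-2\alpha)\EE(\tau).
\end{equation}
Otherwise $(1-2\alpha)e<E\le\EE\le e$ on $[\tau,\tau+5]$, and \eqref{L2} gives
$1-2\alpha\le\frac12+12C\alpha$, which is false for small $\alpha$. Restart
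successively at such a time $t_0$ for $\tau=0,5,10,\dots$. This produces, for
any data with mean density $\br$ and energy at most $E_0$, a solution
satisfying \eqref{L1}. Restarting serves the same purpose in \cite{AF}.

\subsection{Extinction in finite time}

For a vector field $\vc f$, put $\mathcal G\vc f=\DD^0\vv$, where $\vv$ solves
the elliptic system $\Div\DD^0\vv=\vc f$ in $\R^d$. Thus $\mathcal G\vc f$ is
symmetric and traceless, and $\Div\mathcal G\vc f=\vc f$. The operator
$\mathcal G$ is a Fourier multiplier, homogeneous of degree $-1$ and smooth
away from the origin. Hence it maps $L^s$ to $L^{s^*}$ for $1<s<d$ and
$L^2(\Omega)$ to $L^2(\Omega)$, and $\mathcal G\Div$ is bounded on $L^N$,
$1<N<\infty$.

Extending functions by zero outside $\Omega$, define
$\mathbb G_1=\mathcal G\vm$ and
$\mathbb G_2=-\mathcal G\Grad(\pi1_{\{\vr\le2\br\}})$. We claim that
\begin{equation}\label{L5}
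\int_\Omega\big[F^*(\mathbb G_1)+F^*(\mathbb G_2)\big]\dx\aleq E .
\end{equation}
By \eqref{S4} and \eqref{Q1}, traceless tensors satisfy
$F^*(\mathbb G)\aleq|\mathbb G|^2$ if $|\mathbb G|\le1$, and
$F^*(\mathbb G)\aleq|\mathbb G|^{q_1'}$ otherwise. By \eqref{S2},
$\|\mathbb G_2\|_N^N\le C_NE$ for $N\ge2$, which settles $\mathbb G_2$. If
$q_1\le2$, the bound
$\|\mathbb G_1\|_{q_1'}\aleq\|\vm\|_{2\gamma/(\gamma+1)}\aleq E^{1/2}$ settles
$\mathbb G_1$. If $q_1>2$, then
$F^*(\mathbb G)\aleq\min\{|\mathbb G|^2,|\mathbb G|^{q_1'}\}$, and we use
\[
\|\mathcal G(\vm1_{\{\vr\le2\br\}})\|_{L^2(\Omega)}\aleq E^{1/2},\qquad
\|\mathcal G(\vm1_{\{\vr>2\br\}})\|_{q_1'}\aleq E^{\frac{\gamma+1}{2\gamma}}
\aleq E^{1/q_1'} .
\]
This proves \eqref{L5}.

Take a solution satisfying \eqref{L1}, and let $L>0$. Define a new time by
$s(t)=t$ for $t\le L$ and $s(t)=L+\tan(t-L)$ for $L\le t<L_*$, where
$L_*<L+2$ is the time at which $s$ becomes infinite. Then
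$\lambda:=\dot s=1+(s-L)_+^2$ and $0\le\dot\lambda\le\lambda^2$. Set
\begin{gather*}
\tvr(t)=\vr(s),\qquad\tilde\vu(t)=\lambda\vu(s),\\
\widetilde\bS=\lambda^2\bS+\dot\lambda\,\mathbb G_1+(\lambda^2-1)\mathbb G_2,
\qquad
\widetilde\RR=\lambda^2\RR+(\lambda^2-1)\pi1_{\{\vr>2\br\}}\II\ge0,
\end{gather*}
with the original fields evaluated at time $s$. The equation of continuity is
preserved, and
\[
\partial_t\tvm+\Div(\tvr\tilde\vu\otimes\tilde\vu)+\Grad p(\tvr)
=\dot\lambda\vm-(\lambda^2-1)\Grad\pi+\lambda^2\Div(\bS-\RR)
=\Div(\widetilde\bS-\widetilde\RR).
\]
By \eqref{S2}, \eqref{Q2}, \eqref{L5} and convexity, there is $N$ such that
\[
\widetilde E+c_*\|\widetilde\RR\|\aleq\lambda^2\EE(s),\qquad
\widetilde\Dis\aleq\lambda^N(\Dis+E)(s).
\]
Since $\int_s^{s+1}\Dis\le\EE(s)$, the decay \eqref{L1} implies
\begin{equation}\label{L6}
\operatorname*{ess\,sup}_{(L,L_*)}\big(\widetilde E+c_*\|\widetilde\RR\|\big)
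+\int_L^{L_*}\widetilde\Dis\dt\le C\exp(-cL)E(0)\le\alpha E(0)
\end{equation}
once $L$ is fixed large enough, independently of the solution. Moreover,
$\widetilde E(t)\to0$ as $t\to L_*$. The equations therefore remain valid if we
continue by $[\br,0]$, with zero stresses, for $t\ge L_*$. Nothing was changed
on $[0,L]$, so \eqref{L6} gives
\begin{equation}\label{L7}
\widetilde E(t)+c_*\|\widetilde\RR(t)\|+\int_0^t\widetilde\Dis
\le(1+\alpha)E(0)\quad\mbox{for a.a. }t>0 .
\end{equation}

\subsection{Proof of Theorem \ref{TL}}
\label{L3}

Consider a maximal solution, let $\tau\ge0$ and $e=\EE(\tau)$. It is enough to
prove
\begin{equation}\label{L8}
\EE(\tau+L+7)\le(1-\alpha)e .
\end{equation}
Suppose that this fails; in particular, $e>0$. Choose $t_0$ as in \eqref{L4}.
Then $t_0>0$, because $E(0)=\EE(0)$. Keep the solution on $[0,t_0)$, and
continue it by the accelerated motion constructed above from the data
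$[\vr,\vm](t_0)$. Define
\[
\widetilde\EE(t)=\begin{cases}
\EE(t),&t<t_0,\\
(1-\alpha)e-\int_{t_0}^t\widetilde\Dis,&t_0\le t<t_0+L_*,\\
0,&t\ge t_0+L_* .
\end{cases}
\]
As $(1+\alpha)E(t_0)\le(1-\alpha)e$, inequality \eqref{L7} shows that
$\widetilde\EE\ge\widetilde E+c_*\|\widetilde\RR\|$ a.e. By assumption,
$\EE>(1-\alpha)e$ on $[0,t_0+L_*]$. Hence $\widetilde\EE$ has no upward jumps,
and it is the turbulent energy of a dissipative solution with the original
data. It satisfies $\widetilde\EE\le\EE$, with strict inequality on
$[t_0,t_0+L_*]$. This contradicts maximality. Iteration of \eqref{L8} gives
\eqref{L1}. \qed

\section{Optimality}
\label{O}

First, the condition $\partial F(0)=\{0\}$ cannot be dropped from Theorem
\ref{TC}. Let $0\ne\bS_0\in\partial F(0)$ and $\bS_0\vc a=\lambda\vc a$ with
$\lambda\ne0$, $|\vc a|=1$. For small $\ep>0$, put
\[
\vu=0,\qquad\bS=\ep\sin^2(x\cdot\vc a)\,\bS_0,\qquad
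p(\vr)=p(1)+\ep\lambda\sin^2(x\cdot\vc a).
\]
Then $F^*(\bS)=0$ and $\Grad p(\vr)=\Div\bS$. This is a stationary solution
with $\RR=0$ and non--constant density. We now turn to \eqref{P2}.

\begin{Theorem}[Failure of convergence]\label{TO}
Let $\Omega=(0,1)^d$, $d=2,3$, and $p=\vr^\gamma$, $\gamma>1$. Let $F$ satisfy
\eqref{S3}, \eqref{S4}, $\partial F(0)=\{0\}$, and $F(\DD)\aleq1+|\DD|^q$. If
\eqref{P2} fails, there is a dissipative solution with $\br=1$ such that
\[
\operatorname*{ess\,lim}_{t\to\infty}\|\RR(t)\|=0,\qquad
\lim_{t\to\infty}E(t)=1,\qquad
\limsup_{t\to\infty}\|\vr(t)-1\|_\gamma>0 .
\]
\end{Theorem}

The solution passes its energy along a sequence of ever smaller structures
that accumulate at the corner $0$. Below, $B_R$ is the ball of radius $R$
centered at $0$, and $K=(0,\infty)^d$. We fix a smooth even function $\xi$,
non--increasing on $[0,\infty)$, with $\xi=1$ on $[0,1]$ and $\xi=0$ on
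$[2,\infty)$.

\subsection{Building blocks}

An \emph{$\ep$--cell in $B_R$} is a smooth pair $[\vr,\vu]$, $\vr>0$, such
that:
\begin{itemize}
\item $[\vr-1,\vu]$ has compact support in $[0,\infty)\times(\Omega\cap B_R)$;
\item the equation of continuity holds, and so does \eqref{S5} with $\bS=0$ and
a bounded function $\RR\ge0$ that vanishes for large $t$;
\item
$\sup_t\|\RR(t)\|+\int_0^\infty\int_\Omega[F(\DD\vu)+|\Grad\vu|^q]\dx\dt\le\ep$.
\end{itemize}
A cell has mean density $1$. It need not satisfy any energy inequality.

\begin{Lemma}\label{LO}
Under the hypotheses of Theorem \ref{TO}, let $\ep,R>0$.
\begin{itemize}
\item[(a)] For every $0\le f\in C_c[0,\infty)$ there is an $\ep$--cell in $B_R$
with $|E-f|\le\ep$.
\item[(b)] For every open interval $J\subset(0,\infty)$ there is an $\ep$--cell
in $B_R$ such that $E\le1+\ep$ everywhere, $E\le\ep$ outside $J$, and
$\int_\Omega H(\vr)\dx\ge1-\ep$ at some time in $J$.
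\end{itemize}
\end{Lemma}

It suffices to prove the lemma with errors $O(\ep)$ in place of $\ep$. This
takes four steps.

\subsubsection{Absorption of errors and scaling}

Choose vectors $\vc a_1,\dots,\vc a_d$, each with coordinates of both signs,
such that $\sum\vc a_j\otimes\vc a_j\ge\II$. The tensor
\[
\Sigma=\sum_j1_{B_1+\R\vc a_j}\,\vc a_j\otimes\vc a_j\ge0
\]
is divergence--free, and $\Sigma\ge\II$ in $B_1$. It is integrable over $K$,
because each tube meets $K$ in a bounded set.

Call a symmetric tensor $\mathbb T$ \emph{small} if
$|\mathbb T|\le C\ep r^{-d}1_{B_r}$ in $K$ for some $r>0$. In that case
$C\ep r^{-d}\Sigma(x/r)-\mathbb T$ is a Reynolds stress of norm $O(\ep)$ whose
divergence is $-\Div\mathbb T$. Call a force $\vc g$ small if
$|\vc g|\le C\ep r^{-d-1}1_{B_r}$. It is then the divergence in $K$ of the
small diagonal tensor $\mathbb T_{ii}=-\int_{x_i}^\infty g_i\D x_i$. Hence a
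fixed number of small errors in \eqref{S5} can be absorbed in $\RR$.

We shall use smooth profiles $\tvr\ge0$ and $\tvm$, supported in a compact
subset of $K$, with $\tvr$ bounded below by a positive constant on the support
of $\tvm$. Given the profiles and $\varkappa>0$, set
\begin{equation}\label{O1}
\vr=1+N\tvr(x/r),\qquad\vm=NU\tvm(x/r),\qquad\mbox{where }\
N^\gamma r^d=\varkappa,\quad NU^2r^d=1 .
\end{equation}
As $r\to0$, we have $N,U\to\infty$ and, uniformly,
\begin{equation}\label{O2}
r^d\,\frac{\vm\otimes\vm}\vr=\frac{\tvm\otimes\tvm}{\tvr}+o(1),\qquad
r^d\pi=\varkappa\tvr^\gamma+o(1),\qquad
r^dH(\vr)=\frac{\varkappa\tvr^\gamma}{\gamma-1}+o(1).
\end{equation}
All these terms vanish for $x\notin B_{Cr}$. Furthermore,
\begin{equation}\label{O3}
\int_\Omega\big[F(\DD\vu)+|\Grad\vu|^q\big]\dx\aleq r^d+U^qr^{d-q}
\aleq r^{d(1-q/q_1)}\to0 .
\end{equation}
This is the only place where $q<q_1$, the failure of \eqref{P2}, is used.

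\subsubsection{A beam between two walls}

We begin with (a). Let $\vc a=\vc a_1/|\vc a_1|$ and
$T=(B_1+\R\vc a)\cap K$. Choose $g\in C_c^\infty[0,\infty)$ with
$\big|\frac12|T|g^2-f\big|\le\ep$. Take an open set $T'\Subset T$ of nearly full
measure and a solenoidal $\tvm\in C_c^\infty(K;\R^d)$ equal to $\vc a$ on $T'$;
the latter is obtained by cutting off a potential of $\vc a$. Take
$0\le\tvr\in C_c^\infty(K)$ such that $\tvr\ge1$ on $T'$, $\tvr=1$ on a compact
subset of $T'$ of nearly full measure, and $\tvr\ge n$ on
$\operatorname{supp}\tvm\setminus T'$. Then
\[
\frac{\tvm\otimes\tvm}{\tvr}+\mathbb K=1_T\,\vc a\otimes\vc a+O(1/n),\qquad
\mathbb K:=\big(1_T-1_{T'}/\tvr\big)\vc a\otimes\vc a\ge0 .
\]
The tensor $1_T\,\vc a\otimes\vc a$ is divergence--free in $K$, and we can
arrange that $g^2\int\tr\mathbb K\le\ep$.

Use \eqref{O1} with $g(t)\tvm$ in place of $\tvm$, and with the Reynolds stress
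$g^2r^{-d}\mathbb K(x/r)$. The equation of continuity holds. Choose $n$ large,
then $\varkappa$ small, then $r$ small. The term $O(1/n)$, the pressure $\pi$,
the remainders in \eqref{O2}, and the force $\partial_t\vm=O(r^{-d}/U)$ all
give small errors. Moreover, $E=\frac12|T|g^2+O(\ep)=f+O(\ep)$.

\subsubsection{An implosion}

For (b) we start from an affine solution of the Euler system with pressure
$\varkappa\vr^\gamma$, cf.\ Sideris \cite{Sid}:
\begin{gather*}
\vr_*=a^{-d}\phi(y/a),\qquad\vu_*=\frac{\dot a}a\,y,\qquad
\phi(z)=(1-|z|^2)_+^{\frac1{\gamma-1}},\\
\ddot a=\frac{2\gamma\varkappa}{\gamma-1}\,a^{-d(\gamma-1)-1},\qquad
a(0)=\nu<1/2,\qquad\dot a(0)=0 .
\end{gather*}
We take $\varkappa=(\gamma-1)\nu^{d(\gamma-1)}/\int\phi^\gamma$. The conserved
energy then equals $1$, and it is purely potential at $t=0$. We have
$a(t)=\nu a_1(t/\nu)$, where $a_1$ is independent of $\nu$,
$a_1\simeq1+|t|$, and $|\dot a_1|\aleq1$. Put $\vm_*=\vr_*\vu_*$ and
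$\mathbb A=\vr_*\vu_*\otimes\vu_*+\varkappa\vr_*^\gamma\II$. On the support of
$\vr_*$, uniformly in $\nu$,
\begin{equation}\label{O4}
|\vu_*|+\varkappa\vr_*^{\gamma-1}\aleq1,\qquad
|\vm_*|+|\mathbb A|\aleq\vr_*\aleq(|t|+|y|)^{-d}.
\end{equation}

We confine this motion by a heavy shell. Let $0\le\vartheta\le1$,
$\vartheta\in C_c^\infty(B_{1+\ep})$, $\vartheta=1$ on $B_1$. Let
$0\le\vr_h\in C_c^\infty(B_3)$ satisfy $\vr_h=\ep$ on $B_{1-\ep}$,
$\vr_h\ge\ep$ on $B_1$, and $\vr_h=n$ on $B_2\setminus B_1$. With
$\xi_L=\xi(t/L)$, define for $t\in\R$
\[
\vm^\sharp=\vartheta\vm_*-\int_0^t\mathbb A\Grad\vartheta,\qquad
\tvm=\xi_L\vm^\sharp,\qquad
\tvr=\vr_h+\vr_*(0)-\int_0^t\Div\tvm .
\]
The equation of continuity holds by definition, and the Euler equations give
\begin{gather}
\partial_t\tvm+\Div(\xi_L\vartheta\mathbb A)=\dot\xi_L\vm^\sharp,\label{O5}\\
\Div\vm^\sharp=-\vartheta\,\partial_t\vr_*+2\vm_*\cdot\Grad\vartheta
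-\int_0^t\mathbb A:\Grad^2\vartheta .\label{O6}
\end{gather}
We choose $L$, $n$, $\nu$ in this order.

By \eqref{O4} and $d\ge2$, $|\vm^\sharp|\le C_\ep$ if $|t|+|y|\ge1$. Choose
$L\ge1/\ep$ so large that the right--hand side of \eqref{O5} is $O(\ep)$.

By \eqref{O6}, $\tvr$ is continuous and $|\tvr-\vr_h|\le C_{\ep,L}$ outside
$B_1$. Also, $\tvr=\vr_h$ outside $B_{1+\ep}$. Choose $n$ so large that
$\tvr\ge1$ and $|\tvm|^2/\tvr\le\ep$ in $B_2\setminus B_1$. In $B_1$ we have
\[
\tvm=\xi_L\vr_*\vu_*,\qquad\tvr=\vr_h+\xi_L\vr_*+\varsigma,\qquad
0\le\varsigma:=-\int_0^t\dot\xi_L\vr_*\aleq L^{-d}.
\]
Therefore
$\mathbb K:=\xi_L\vartheta\vr_*\vu_*\otimes\vu_*-1_{B_1}\tvm\otimes\tvm/\tvr$
is positive semi--definite. It is $O(\ep)$ in $B_{1-\ep}$, it is $O(1)$ in
$B_{1+\ep}\setminus B_{1-\ep}$, and it vanishes elsewhere. Thus
$\int\tr\mathbb K\aleq\ep$.

If $|y|<1-\ep$ and $|t|\le L$, then $\tvr=\vr_*+\ep$, and \eqref{O4} gives
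\begin{equation}\label{O7}
\varkappa\,|\tvr^\gamma-\xi_L\vartheta\vr_*^\gamma|\aleq\ep .
\end{equation}
Elsewhere, $\tvr$ and $\vr_*$ are bounded independently of $\nu$. Since
$\varkappa\to0$ as $\nu\to0$, we can choose $\nu$ so that \eqref{O7} holds
everywhere. Altogether,
\[
\partial_t\tvm+\Div\Big(\frac{\tvm\otimes\tvm}{\tvr}
+\varkappa\tvr^\gamma\II+\mathbb K\Big)=\Div O(\ep)+O(\ep),
\]
where the errors are uniform and supported in $B_3$. The energy of the profile
is at most $1+O(\ep)$, and its potential energy at $t=0$ is at least $1$. For
$|t|\ge2L$, the profile is at rest and $\varkappa\tvr^\gamma\aleq\ep$.

The functions $\tvr$, $\tvm$ are uniformly continuous, and $\tvr\ge\ep$ in
$B_2$. A fine mollification in $(t,y)$ therefore makes them smooth, and changes
the nonlinear terms by a uniform $O(\ep)$. Translate them in $y$ into $K$. Now
use \eqref{O1}, evaluating the profiles at time $U(t-t_*)/r$ for a fixed
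$t_*\in J$. For small $r$ the motion takes place within $J$, all errors are
small, and \eqref{O2} gives the energy bounds required in (b).

\subsubsection{Return to equilibrium}

In both cases, the excess mass $m_r=\int_\Omega(\vr-1)\dx=O(U^{-2})$ tends to
zero. Subtract $m_r\zeta$ from $\vr$, where
$\zeta\in C_c^\infty(\Omega\cap B_R)$ is fixed and $\int\zeta=1$. For small
$r$, the support of $\zeta$ does not meet $B_{Cr}$, and the additional pressure
and energy are small.

From some time $T_*$ on, the fluid is at rest with density $\vr_\infty$. Its
energy is $O(\ep)$, and $\pi\II$ is a sum of two small tensors with disjoint
supports. Choose $\vc b\in C_c^\infty(\Omega\cap B_R;\R^d)$ with
$\Div\vc b=\vr_\infty-1$. For $t\ge T_*$, put
\[
\vr=1+\xi\Big(\frac{t-T_*}{L'}\Big)(\vr_\infty-1),\qquad
\vm=-\frac1{L'}\,\xi'\Big(\frac{t-T_*}{L'}\Big)\vc b .
\]
The equation of continuity holds, and $|\pi|$ and $H(\vr)$ do not increase. As
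$L'\to\infty$, the inertial terms tend to zero uniformly. The total
contribution of $F(\DD\vu)+|\Grad\vu|^q$ is $L'\,o(1/L')\to0$, because
$\partial F(0)=\{0\}$. For $t\ge T_*+2L'$ we take $\RR=0$. Together with
\eqref{O3}, this proves Lemma \ref{LO}. \qed

\subsection{Proof of Theorem \ref{TO}}

We superpose infinitely many cells. To meet the condition $\EE(0)=E(0)$, the
$k$th stage releases the energy $2^{-k}$ in a short initial interval
$[0,t_k]$. This energy covers the errors of the other stages.

Let $\ep_k=2^{-k-5}$ and $J_k=(2k-1,2k)$. Let $0\le\xi_k\in C_c[0,\infty)$,
$k\ge1$, be a locally finite partition of unity with $\xi_k=1$ on $J_k$ and
$\xi_1=1$ on $[0,1]$. Put $t_1=1$, and suppose that $t_k$ has been chosen.

Take an $\ep_k$--cell from Lemma \ref{LO}(b) with $J=J_k$, and call its energy
$E_k'$. Then take an $\ep_k$--cell from Lemma \ref{LO}(a) with
\[
f=\xi_k-(E_k'-\ep_k)_++2^{-k}(1-t/t_k)_+\ge0 .
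\]
Each new cell is placed in a ball $B_R$ that does not meet the supports of
$[\vr-1,\vu]$ for the previous cells. Let $[\vr_k,\vu_k,\RR_k]$ be the
superposition of these two cells. Its energy $E_k$ satisfies
\begin{equation}\label{O8}
\big|E_k-\xi_k-2^{-k}(1-t/t_k)_+\big|\le2\ep_k .
\end{equation}

On an interval $(0,t_{k+1})$, to be chosen, replace $\RR_k$ by zero and use
instead the viscous stress $\bS_k=-\mathcal G\Div(1_\Omega\RR_k)$, with
$\mathcal G$ as in Section \ref{L}. Put $\bS_k=0$ afterwards. This does not
affect \eqref{S5}. As $\bS_k$ is traceless and bounded in $L^{q'}(\Omega)$,
\eqref{S4} shows that
\[
\Dis_k=\int_\Omega\big[F(\DD\vu_k)+2^{-k}F^*(2^k\bS_k)\big]\dx
\]
is bounded, independently of $t_{k+1}$. We may therefore choose
$t_{k+1}<t_k/2$ so that
\begin{equation}\label{O9}
\sum_{i\le k}\Big(|E_i(t)-E_i(0)|+\int_0^t\Dis_i\Big)\le\ep_k
\quad\mbox{for }t\le t_{k+1}.
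\end{equation}

Set $\vr=1+\sum(\vr_k-1)$, $\vu=\sum\vu_k$, $\bS=\sum\bS_k$ and
$\RR=\sum\RR_k$. The supports of $[\vr_k-1,\vu_k]$ are disjoint, and
$E=\sum E_k$ converges locally uniformly by \eqref{O8}. Hence $E$, $\vr$ and
$\vm$ are continuous in time, with values in $\R$, $L^\gamma$ and
$L^{2\gamma/(\gamma+1)}$, respectively. The series for $\vu$ and $\RR$ converge
in $L^q(0,\infty;W_0^{1,q})$ and $L^\infty(0,\infty;L^1)$. The series for $\bS$
converges in $L^1$, by \eqref{O9} and $|\bS|\aleq1+F^*(\bS)$. Thus the equation
of continuity and \eqref{S5} hold. By convexity, $\Dis\le\sum\Dis_k$.

We claim that
\begin{equation}\label{O10}
G(t):=E(t)+c_*\|\RR(t)\|+\int_0^t\Dis\le E(0)\quad\mbox{for }t>0 .
\end{equation}
We have $G-E(0)\le\sum_k\Xi_k$, where, by \eqref{O8} and \eqref{O9},
\[
\Xi_k:=E_k(t)-E_k(0)+c_*\|\RR_k(t)\|+\int_0^t\Dis_k
\le\xi_k(t)-\xi_k(0)-2^{-k}\min\{1,t/t_k\}+7\ep_k .
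\]
For $t\ge1$, the sum is at most $-1+14\ep_1<0$. Now let $t_{j+1}\le t<t_j$.
Then $\xi_k(t)=\xi_k(0)$ for all $k$, and $\RR_k(t)=0$ for $k<j$. By
\eqref{O9}, $\sum_{k<j}\Xi_k\le2\ep_j$, while
$\sum_{k\ge j}\Xi_k\le-2^{-j-1}+14\ep_j$. Since $16\ep_j=2^{-j-1}$, this proves
\eqref{O10}.

Define
\[
\EE(t)=\operatorname*{ess\,sup}_{t'>t}G(t')-\int_0^t\Dis .
\]
This function is right--continuous, $\EE+\int_0^t\Dis$ is non--increasing, and
$\EE\ge E+c_*\|\RR\|$ a.e. Moreover, $\EE(0)=E(0)$ by \eqref{O10} and the
continuity of $E$. After adding a multiple of $\II$ to $\RR$, we obtain a
dissipative solution.

Each $E_k$, $\xi_k$ and $\RR_k$ vanishes for large $t$. By \eqref{O8} and
dominated convergence, $E(t)\to1$ and $\sum\|\RR_k(t)\|\to0$. Hence
$\EE(t)\to1$, and by \eqref{S6} the modified Reynolds stress tends to zero as
well. Finally, $\int_\Omega H(\vr)\dx\ge1-\ep_k$ at some time in each $J_k$.
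Therefore $\vr(t)$ does not tend to $1$ in $L^\gamma(\Omega)$. \qed

\section{Concluding remarks}
\label{R}

The solution in Theorem \ref{TO} is a superposition of smooth flows with
disjoint supports, so it satisfies the renormalized equation of continuity.
Assuming renormalization would thus not enlarge the range in Theorem \ref{TC}.

Two questions remain open. First, our counterexample uses a corner of
$\Omega$, and the range may be larger in smooth domains. The recent estimates
for the Navier--Stokes system with $\gamma<3/2$ on the torus \cite{HPZ} and in
the whole space \cite{LZ} point in this direction. Second, we do not claim
that the counterexample is maximal. It shows that any proof of convergence of
maximal solutions beyond \eqref{P2}, valid in all Lipschitz domains, must use
more of maximality than the property \eqref{S7}.

\end{document}
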